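\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{{\cal A}}
\newcommand{\C}{{\cal C}}
\newcommand{\J}{{\cal J}}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\meas}{meas}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Multiple solutions for asymptotically $p$-linear problems:\\
a short proof, and a counterexample\\ to the Palais--Smale condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the multiplicity theorem of Candela, Palmieri and Perera for the Dirichlet problem associated with
\[
-\divg(A(x,u)|\nabla u|^{p-2}\nabla u)+\tfrac1p A_t(x,u)|\nabla u|^p=f(x,u),\qquad p>N,
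\]
where $A(x,t)\to A^\infty(x)$ and $f(x,t)/(|t|^{p-2}t)\to\lambda^\infty$ as $|t|\to\infty$. We give a short proof when $A/A^\infty$ is Lipschitz in $x$, and also when $\lambda^\infty$ is below the second eigenvalue. With neither restriction, we prove the conclusion for $f+\mu|t|^{p-2}t$, for almost every small $\mu$.

This falls short of the full statement. However, we show by an example that under the original hypotheses the Palais--Smale condition, on which the original proof rests, can fail.
\end{abstract}

\section{Introduction}

This note concerns the problem
\[
(P)\qquad\left\{\begin{array}{ll}
-\divg(A(x,u)|\nabla u|^{p-2}\nabla u)+\dfrac1p A_t(x,u)|\nabla u|^p=f(x,u)&\hbox{in $\Omega$,}\\
u=0&\hbox{on $\partial\Omega$,}
\end{array}\right.
\]
on a bounded domain $\Omega\subset\R^N$, with $p>N\ge2$ and $A_t=\partial A/\partial t$. Its weak solutions are the critical points of
\[
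\J(u)=\frac1p\int_\Omega A(x,u)|\nabla u|^p\,dx-\int_\Omega F(x,u)\,dx,\qquad F(x,t)=\int_0^tf(x,s)\,ds,
\]
on $W=W^{1,p}_0(\Omega)$. We write $|\cdot|_q$ for the $L^q$ norm, $\|u\|=|\nabla u|_p$, and $\Phi(\xi)=|\xi|^{p-2}\xi$ for both scalars and vectors.

The hypotheses of Candela, Palmieri and Perera \cite{CPP} are as follows, all limits being uniform for a.e.\ $x$:
\begin{description}
\item[$(H_0)$] $A$ and $A_t$ are Carath\'eodory functions, bounded for bounded $t$;
\item[$(H_1)$] $A\ge\alpha_0>0$;
\item[$(H_2)$] $A(x,t)\to A^\infty(x)$ as $|t|\to\infty$, with $A^\infty\in L^\infty(\Omega)$;
\item[$(H_3)$] $tA_t(x,t)\to0$ as $|t|\to\infty$;
\item[$(H_4)$] $A+\frac1p\,tA_t\ge\alpha_1A$, with $0<\alpha_1\le1$;
\item[$(h_0)$] $f$ is a Carath\'eodory function, bounded for bounded $t$;
\item[$(h_1)$] $f(x,t)/\Phi(t)\to\lambda^\infty\in\R$ as $|t|\to\infty$;
\item[$(h_2)$] $f(x,t)/\Phi(t)\to\lambda^0\in\R$ as $t\to0$;
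\item[$(S)$] $A$ is even in $t$ and $f$ is odd in $t$.
\end{description}
Put $A^0=A(\cdot,0)$. For $\sharp=0,\infty$, let $\sigma(A_p^\sharp)$ be the set of $\lambda$ for which $-\divg(A^\sharp\Phi(\nabla u))=\lambda\Phi(u)$ has a solution in $W\setminus\{0\}$, and let $\lambda_k^\sharp$ be the minimax eigenvalues \eqref{eig}. Suppose that there are integers $l,m\ge0$ satisfying one of
\begin{itemize}
\item[{\sl (i)}] $l>m$, \quad $\lambda^0_l<\lambda^0$, \quad $\lambda^\infty<\lambda^\infty_{m+1}$;
\item[{\sl (ii)}] $l<m$, \quad $\lambda^0<\lambda^0_{l+1}$, \quad $\lambda^\infty_m<\lambda^\infty$.
\end{itemize}
Then \cite[Theorem 4.1]{CPP} asserts that $(P)$ has $|l-m|$ pairs of nontrivial solutions whenever $\lambda^\infty\notin\sigma(A_p^\infty)$. All our references to \cite{CPP} are to its arXiv version.

Results of this kind go back to \cite{AZ,BBF} for $p=2$ and $A\equiv1$. For the $p$-Laplacian, the approach by the cohomological index is due to Perera and Szulkin \cite{PS}; see also \cite{PAO}. The sequel \cite{CP} to \cite{CPP} addresses more general operators and all $p>1$; we neither use nor examine its proof.

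The longest argument in \cite{CPP} is the boundedness of Palais--Smale sequences (Proposition 3.5 there). Its Step 4 uses, for arbitrarily small $\rho$, a cut--off function which rises from $0$ to $1$ on $[\rho,2\rho]$ with derivative at most $2$. No such function exists, and the step cannot be repaired: the gradient term can concentrate on a nodal set, and in Section \ref{secex} we show that Propositions 3.5 and 3.6 of \cite{CPP} are false as stated.

We prove the Palais--Smale condition, and then the theorem, under either one of the following additional assumptions:
\begin{description}
\item[$(a)$] $A(x,t)/A^\infty(x)$ is locally Lipschitz in $x\in\Omega$, uniformly in $t\in\R$;
\item[$(b)$] $\lambda^\infty<\lambda_2^\infty$.
\end{description}
Condition $(a)$ holds if $A$ is uniformly Lipschitz in $x$, and also if $A=A^\infty(x)a(t)$ with $A^\infty$ merely measurable. Without $(a)$ or $(b)$, we obtain the solutions after almost every small common shift of $\lambda^0$ and $\lambda^\infty$. {\sl When both $(a)$ and $(b)$ fail, we neither prove nor disprove the unshifted statement.}

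The proof is short for three reasons. A single test function gives the strong convergence of a normalized unbounded Palais--Smale sequence. Under $(a)$, a second one cancels the gradient term exactly. Finally, an odd truncation bounds the minimax levels from below; this also replaces a bound in case {\sl (i)} of \cite{CPP} whose constant depends on the competing compact set.

The minimax classes are those of \cite{Cl,B,PS,CPP}, and the use of $(H_4)$ where the normalized sequence is small comes from \cite{CPP}. Weighted test functions for gradient terms go back to \cite{BMP}. We also use the logarithmic estimate from the proof of the Harnack inequality \cite{T}, and the monotonicity trick of Struwe and Jeanjean \cite{St,J} (see \cite{JL} for even functionals).

\section{Abstract tools}

Let $i$ be the Fadell--Rabinowitz index of symmetric subsets of $W\setminus\{0\}$, and let $S_r=\{\|u\|=r\}$. We need three of its properties \cite{FR,PAO}.
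\begin{description}
\item[$(i_1)$] If there is an odd continuous map $M\to M'$, then $i(M)\le i(M')$. The unit sphere of $\R^k$ has index $k$, and $i(\emptyset)=0$.
\item[$(i_2)$] $i(M\cup M')\le i(M)+i(M')$ for closed $M,M'$.
\item[$(i_3)$] Let $Z$ be compact and let $\varphi:Z\times[0,1]\to W$ be continuous and odd in the first variable, with $\|\varphi(\cdot,0)\|<r<\|\varphi(\cdot,1)\|$. Then $i(\varphi(Z\times[0,1])\cap S_r)\ge i(Z)$.
\end{description}
Let $\A_k$ be the class of compact symmetric $M\subset W\setminus\{0\}$ with $i(M)\ge k$, and put
\begin{equation}\label{eig}
I^\sharp(u)=\int_\Omega A^\sharp|\nabla u|^p\,dx,\qquad
\lambda_k^\sharp=\inf_{M\in\A_k}\,\max_{u\in M}\frac{I^\sharp(u)}{|u|_p^p}.
\end{equation}
By radial projection and $(i_1)$, these are the eigenvalues used in \cite{CPP}. They are positive and tend to $+\infty$ \cite[Proposition 3.52]{PAO}.

Given $r>0$ and a compact symmetric set $Z$, let $\Gamma$ be the group of odd homeomorphisms of $W$ which fix $Z$ pointwise. Let $\A_k^*$ be the class of compact symmetric $M\subset W$ such that $i(\gamma(M)\cap S_r)\ge k$ for every $\gamma\in\Gamma$.

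We use the equivariant deformation lemma in the following form \cite[Lemmas 2.3 and 3.1]{W}. Let $J\in C^1(W,\R)$ be even, let $E\subset W$ be symmetric, and suppose that
\begin{equation}\label{def}
\|dJ(u)\|\ge8\eps/\delta\qquad\hbox{whenever $|J(u)-c|\le2\eps$ and $\dist(u,E)\le2\delta$.}
\end{equation}
Then there is an odd homeomorphism $\eta$ of $W$ such that $J\circ\eta\le J$, $\eta(u)=u$ if $|J(u)-c|>2\eps$, and $J\circ\eta\le c-\eps$ on $E\cap\{J\le c+\eps\}$.

The next lemma is the standard minimax principle, localized to a ball. For $\rho=+\infty$, condition $(C_1)$ is the usual $(PS)_c$ condition and $(C_2)$ is automatic.

\begin{lemma}\label{minimax}
Let $J\in C^1(W,\R)$ be even, with $J(0)=0$. Take either $\C_k=\A_k$ and $Z=\emptyset$, or $\C_k=\A_k^*$, and set $c_k=\inf_{M\in\C_k}\max_MJ$. Suppose that, for each of $d$ consecutive values of $k$, the level $c=c_k$ is finite and nonzero, $J<c$ on $Z$, and there is $\rho\in\,]0,+\infty]$ such that
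\begin{description}
\item[$(C_1)$] every sequence with $J(u_n)\to c$, $dJ(u_n)\to0$ and $\|u_n\|\le\rho+1$ has a convergent subsequence;
\item[$(C_2)$] for every $\eps>0$, some $M\in\C_k$ has $J\le c+\eps$ on $M$ and $J<c$ on $M\cap\{\|u\|>\rho\}$.
\end{description}
Then $J$ has at least $d$ pairs of nontrivial critical points.
\end{lemma}

\begin{proof}
We may assume that there are finitely many critical points. Let $K$ be the set of those at level $c=c_k$, so that $0\notin K$. Choose $\delta\le1/2$ such that the balls of radius $3\delta$ centered in $K$ have disjoint closures, and let $U$ be the union of these open balls. Then $\overline U$ has an odd continuous map to $\{\pm1\}$, so $i(\overline U)\le1$.

By $(C_1)$, condition \eqref{def} holds for $E=\{\|u\|\le\rho\}\setminus U$ and all small $\eps$. For small $\eps$ the corresponding $\eta$ lies in $\Gamma$. With $M$ as in $(C_2)$, we have $J<c$ on the compact set $\eta(M\setminus U)$, which therefore is not in $\C_k$. As $\eta(M)\in\C_k$, it follows that $K\ne\emptyset$. If $k\ge2$, then $(i_1)$ and $(i_2)$ give $\eta(M\setminus U)\in\C_{k-1}$, so $c_{k-1}<c_k$. Thus the $d$ levels are distinct nonzero critical values.
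\end{proof}

\section{The Palais--Smale condition}

From now on $(H_0)$--$(H_2)$, $(h_0)$--$(h_2)$ and $(S)$ are in force. Integrals are over $\Omega$, and $C,c_0$ denote positive constants independent of $n$. The hypotheses give
\begin{equation}\label{growth}
\alpha_0\le A(x,t)\le C,\qquad|f(x,t)|\le C|t|^{p-1}.
\end{equation}
Since $p>N$, weak convergence in $W$ implies uniform convergence. By dominated convergence, $\J\in C^1(W,\R)$ and
\[
\langle d\J(u),\varphi\rangle=\int A(x,u)\Phi(\nabla u)\cdot\nabla\varphi+\frac1p\int A_t(x,u)|\nabla u|^p\varphi-\int f(x,u)\varphi.
\]
Recall that $\nabla u=0$ a.e.\ on $\{u=0\}$. The truncation $G_\delta(t)=(|t|-\delta)^+\,{\rm sign}\,t$ defines an odd continuous map of $W$ into itself, and $G_\delta u\to u$ in $W$ as $\delta\to0$.

\begin{lemma}\label{mono}
Let $z_n\rightharpoonup z$ in $W$, and let the measurable functions $B_n$, with $c_0\le B_n\le C$, converge a.e.\ on $\{z\ne0\}$. If $\int B_n\Phi(\nabla z_n)\cdot\nabla(z_n-z)\to0$, then $z_n\to z$ in $W$.
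\end{lemma}

\begin{proof}
The fields $B_n\Phi(\nabla z)$ converge in $L^{p'}$, so $\int B_n\Phi(\nabla z)\cdot\nabla(z_n-z)\to0$. Subtract, and use $(\Phi(\xi)-\Phi(\xi'))\cdot(\xi-\xi')\ge2^{2-p}|\xi-\xi'|^p$.
\end{proof}

\begin{lemma}\label{bounded}
Every bounded sequence with $d\J(u_n)\to0$ has a convergent subsequence.
\end{lemma}

\begin{proof}
Assume $u_n\rightharpoonup u$ and test with $u_n-u$. This function tends to $0$ uniformly, so the terms containing $A_t$ and $f$ tend to $0$. Apply Lemma \ref{mono} with $B_n=A(x,u_n)$.
\end{proof}

\begin{proposition}\label{PS}
Assume $(H_3)$, $(H_4)$, $\lambda^\infty\notin\sigma(A_p^\infty)$, and one of $(a)$, $(b)$. Then every sequence with $d\J(u_n)\to0$ has a convergent subsequence.
\end{proposition}

\begin{proof}
By Lemma \ref{bounded}, it suffices to exclude $s_n:=\|u_n\|\to\infty$. In that case we may assume that $v_n:=u_n/s_n\to v$ weakly and uniformly. By $(h_1)$ and \eqref{growth}, $f_n:=s_n^{1-p}f(x,u_n)\to\lambda^\infty\Phi(v)$ boundedly a.e. Uniformly in $\varphi\in W$,
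\begin{equation}\label{eq}
\int A(x,u_n)\Phi(\nabla v_n)\cdot\nabla\varphi+\frac{s_n}p\int A_t(x,u_n)|\nabla v_n|^p\varphi=\int f_n\varphi+o(s_n^{1-p})\|\varphi\|.
\end{equation}
We shall contradict $\lambda^\infty\notin\sigma(A_p^\infty)$ by showing that $\|v\|=1$ and
\begin{equation}\label{limit}
\int A^\infty\Phi(\nabla v)\cdot\nabla\varphi=\lambda^\infty\int\Phi(v)\varphi\qquad\hbox{for all $\varphi\in C_c^\infty(\Omega)$.}
\end{equation}

\smallskip\noindent{\sl Step 1: $v_n\to v$ in $W$.} Put
\[
\delta_n=2|v_n-v|_\infty+s_n^{-1/2},\qquad E_n=\{|v|>\delta_n\},\qquad\varphi_n=v_n-G_{\delta_n}v.
\]
The functions $\varphi_n$ are bounded in $W$, and $|\varphi_n|\le\frac32\delta_n\to0$. Outside $E_n$ we have $\varphi_n=v_n$. On $E_n$ we have $|v_n|\ge\delta_n/2$, hence $|u_n|\ge s_n^{1/2}/2$ and $s_n|\varphi_n|\le3|u_n|$. By $(H_3)$, $s_nA_t(x,u_n)\varphi_n\to0$ uniformly on $E_n$. So \eqref{eq} gives
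\[
\int B_n\Phi(\nabla v_n)\cdot\nabla\varphi_n\to0,\qquad B_n=A(x,u_n)+\tfrac1p\,u_nA_t(x,u_n)\,1_{\Omega\setminus E_n}.
\]
Here $\alpha_0\alpha_1\le B_n\le C$, and $B_n\to A^\infty$ a.e.\ on the open set $D=\{v\ne0\}$. Since $G_{\delta_n}v\to v$ in $W$, we may replace $\varphi_n$ by $v_n-v$, and Lemma \ref{mono} applies. Thus $\|v\|=1$ and
\begin{equation}\label{flux}
A(x,u_n)\Phi(\nabla v_n)\to A^\infty\Phi(\nabla v)\qquad\hbox{in $L^{p'}(\Omega)$.}
\end{equation}

\smallskip\noindent{\sl Step 2: \eqref{limit} holds under $(a)$.} Let $k=(A^\infty/A)^{1/p}$. This function is bounded and locally Lipschitz, $k_t$ is bounded, and
\[
Ak_t+\tfrac1pA_tk=0.
\]
Put $k_n=k(\cdot,u_n)\in W^{1,p}_{\rm loc}(\Omega)$ and $r_n=\nabla k_n-k_t(x,u_n)\nabla u_n$. Both $k_n$ and $u_n$ are differentiable a.e., and locally $|k_n(y)-k(x,u_n(y))|\le C|y-x|$ by $(a)$. Hence $|r_n|\le C$ a.e.\ on each compact subset of $\Omega$.

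Test \eqref{eq} with $\varphi k_n$, where $\varphi\in C_c^\infty(\Omega)$. The terms containing $|\nabla v_n|^p$ cancel. Since $\|\varphi k_n\|\le Cs_n$ and $p>2$, what remains is
\begin{equation}\label{cancel}
\int A(x,u_n)\Phi(\nabla v_n)\cdot(k_n\nabla\varphi+\varphi r_n)=\int f_nk_n\varphi+o(1).
\end{equation}
On compact subsets of $D$ we have $k_n\to1$ uniformly, and by $(H_3)$
\[
k_t(x,u_n)\nabla u_n=u_nk_t(x,u_n)\,\nabla v_n/v_n\to0\qquad\hbox{in $L^p$.}
\]
So $r_n\to0$ in the sense of distributions on $D$. The uniformly bounded fields $k_n\nabla\varphi+\varphi r_n$ therefore converge weakly to $\nabla\varphi$ in $L^p(D)$. As $v$ and $\nabla v$ vanish a.e.\ outside $D$, \eqref{flux} and \eqref{cancel} give \eqref{limit}.

\smallskip\noindent{\sl Step 3: \eqref{limit} holds under $(b)$.} On compact subsets of $D$ we have $s_nA_t(x,u_n)=u_nA_t(x,u_n)/v_n\to0$ uniformly. By \eqref{eq} and \eqref{flux}, it is then enough to show that $D=\Omega$.

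Suppose first that both $\|u_n^+\|$ and $\|u_n^-\|$ tend to $\infty$. Along a subsequence, $z_n^\pm:=u_n^\pm/\|u_n^\pm\|\to z^\pm$ weakly and uniformly, with $z^+z^-=0$. Testing $d\J(u_n)$ with $\pm u_n^\pm/\|u_n^\pm\|^p$ gives
\[
\int\big(A(x,u_n)+\tfrac1p\,u_nA_t(x,u_n)\big)|\nabla z_n^\pm|^p\to\lambda^\infty|z^\pm|_p^p.
\]
The coefficient is at least $\alpha_0\alpha_1$, so $z^\pm\ne0$. It tends to $A^\infty$ uniformly on $\{z^\pm>\delta\}$ for each $\delta>0$, so weak lower semicontinuity yields $I^\infty(z^\pm)\le\lambda^\infty|z^\pm|_p^p$. Because $z^+z^-=0$, this inequality extends to the plane spanned by $z^+$ and $z^-$. Hence $\lambda_2^\infty\le\lambda^\infty$, against $(b)$.

Passing to a subsequence, and to $-u_n$ if necessary, we thus find a constant $T$ with $y_n:=u_n+T\ge1$. In particular $v\ge0$. By $(H_0)$ and $(H_3)$, there are $K,L>0$ such that
\[
|A_t(x,t)|\le\alpha_0\big((t+T)^{-1}+L\,1_{\{t<K\}}\big)\qquad\hbox{for $t\ge1-T$.}
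\]
In this range the function $\omega(t)=(t+T)^{1-p}e^{-L\min\{t,K\}}$ satisfies $|A_t|\omega\le-A\omega'$. Moreover, $\omega$ and $-\omega'$ are comparable to $(t+T)^{1-p}$ and $(t+T)^{-p}$, respectively. Consequently
\[
A\omega'+\tfrac1pA_t\omega\le-c_0(t+T)^{-p},\qquad|f|\,\omega\le C.
\]
Take $\varphi\in C_c^\infty(\Omega)$ with $0\le\varphi\le1$, and put $X_n=|\varphi\nabla\log y_n|_p$. Test $d\J(u_n)$ with $\varphi^p\omega(u_n)$, whose norm is at most $C(1+X_n)$. H\"older's inequality gives
\[
c_0X_n^p\le C(X_n^{p-1}+X_n+1),
\]
so $(X_n)_n$ is bounded. By Morrey's inequality, $\log y_n$ has bounded oscillation on each ball $B\Subset\Omega$, that is, $\sup_By_n\le C\inf_By_n$. Dividing by $s_n$ we get $\sup_Bv\le C\inf_Bv$. As $\Omega$ is connected and $v\not\equiv0$, it follows that $D=\Omega$.
\end{proof}

\section{Main result}

\begin{theorem}\label{main}
Let $p>N$. Assume $(H_0)$--$(H_2)$, $(h_0)$--$(h_2)$, $(S)$, and one of {\sl (i)}, {\sl (ii)}.
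\begin{enumerate}
\item If $(H_3)$ and $(H_4)$ hold, $\lambda^\infty\notin\sigma(A_p^\infty)$, and $(a)$ or $(b)$ holds, then $(P)$ has at least $|l-m|$ distinct pairs of nontrivial solutions.
\item With no further assumption, the same conclusion holds with $f+\mu\Phi(t)$ in place of $f$, for almost every $\mu$ in a neighborhood of $0$.
\end{enumerate}
\end{theorem}

The two lemmas below bound the minimax levels from above and from below.

\begin{lemma}\label{upper}
If $\lambda_k^\sharp<\lambda^\sharp$, there is $M\in\A_k$ such that $\J<0$ on $sM$ for all small $s>0$ (when $\sharp=0$), or for all large $s$ (when $\sharp=\infty$).
\end{lemma}

\begin{proof}
By \eqref{eig}, $I^\sharp(u)<\lambda^\sharp|u|_p^p$ on some $M\in\A_k$. If $u_n\to u$ in $W$ and $s_n\to\sharp$, then $A(x,s_nu_n)\to A^\sharp$ a.e.\ on $\{u\ne0\}$. So \eqref{growth} and dominated convergence give
\[
p\,s_n^{-p}\J(s_nu_n)\to I^\sharp(u)-\lambda^\sharp|u|_p^p.
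\]
The claim follows from the compactness of $M$.
\end{proof}

\begin{lemma}\label{lower}
If $\lambda^0<\lambda^0_k$, there are $r,c_0>0$ such that $\max_M\J\ge c_0$ for all $M\in\A_k$ with $M\subset S_r$. If $\lambda^\infty<\lambda_k^\infty$, then $\inf_{M\in\A_k}\max_M\J>-\infty$.
\end{lemma}

\begin{proof}
Choose $\eps\in\,]0,1/2[$ with $\lambda^\sharp+\eps\le(1-2\eps)\lambda_k^\sharp$, and set
\[
Q(u)=(1-\eps)I^\sharp(u)-(\lambda^\sharp+\eps)|u|_p^p.
\]
By \eqref{eig}, every set in $\A_k$ contains a point with $Q(u)\ge\eps I^\sharp(u)\ge\eps\alpha_0\|u\|^p$.

Let $\sharp=0$. For small $|t|$ we have $A\ge(1-\eps)A^0$ and $pF\le(\lambda^0+\eps)|t|^p$. Since $W\hookrightarrow L^\infty(\Omega)$, we get $p\J\ge Q$ on $S_r$ for small $r$. This proves the first claim.

Let $\sharp=\infty$. Fix $K$ such that $A\ge(1-\eps)A^\infty$ for $|t|\ge K$. By $(h_0)$ and $(h_1)$, $pF(x,t)\le(\lambda^\infty+\eps)|G_K(t)|^p+C$. Therefore
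\[
p\J(u)\ge Q(G_Ku)-C\meas(\Omega)\qquad\hbox{for all $u\in W$.}
\]
If $M\in\A_k$, then either $0\in G_K(M)$, or $G_K(M)\in\A_k$ by $(i_1)$. In both cases $Q\ge0$ at some point of $G_K(M)$, which proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Replacing $f$ by $f+\mu\Phi(t)$ replaces $\lambda^\sharp$ by $\lambda^\sharp+\mu$, and $\J$ by $\J_\mu=\J-\frac\mu p|\cdot|_p^p$, which is nonincreasing in $\mu$. Fix $\mu_0>0$ such that {\sl (i)}, respectively {\sl (ii)}, persists for $|\mu|\le\mu_0$. For these $\mu$, put $c_k(\mu)=\inf_{M\in\C_k}\max_M\J_\mu$, with $\C_k$ chosen as follows.

In case {\sl (i)}, take $\C_k=\A_k$. Lemma \ref{lower} for $\J_{\mu_0}$ and Lemma \ref{upper} for $\J_{-\mu_0}$ give
\[
-\infty<c_k(\mu)<0\qquad\hbox{for $m<k\le l$.}
\]

In case {\sl (ii)}, take $r$ from Lemma \ref{lower} for $\J_{\mu_0}$ and $k=l+1$. Lemma \ref{upper} gives $Z\in\A_m$ on which $\J_{-\mu_0}<0$ and $\|u\|>r$. Take $\C_k=\A_k^*$. By $(i_3)$ with $\varphi(u,t)=\gamma(tu)$, the set $\{tu:u\in Z,\ 0\le t\le1\}$ belongs to $\A_m^*$. Also, $M\cap S_r\in\A_{l+1}$ for every $M\in\A^*_{l+1}$. Hence
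\[
0<c_k(\mu)<+\infty\qquad\hbox{for $l<k\le m$.}
\]

Part 1 now follows from Proposition \ref{PS} and Lemma \ref{minimax}, with $\mu=0$ and $\rho=+\infty$.

For part 2, note that the $|l-m|$ monotone functions $c_k(\cdot)$ are all differentiable at almost every $\mu\in\,]-\mu_0,\mu_0[$. Fix such a $\mu$, and put $c=c_k(\mu)$ and $L=|c_k'(\mu)|+1$. For every small $h>0$ we have $c_k(\mu-h)<c+Lh$, so some $M\in\C_k$ satisfies
\[
\J_\mu(u)+\frac hp|u|_p^p\le c+Lh\qquad\hbox{for all $u\in M$.}
\]
If $u\in M$ and $\J_\mu(u)\ge c$, then $|u|_p^p\le pL$. By \eqref{growth}, $\alpha_0\|u\|^p\le p\J_\mu(u)+C|u|_p^p$, which is then bounded independently of $h$. Thus $(C_2)$ holds with a finite $\rho$. Lemma \ref{bounded} for $\J_\mu$ gives $(C_1)$, and Lemma \ref{minimax} applies.
\end{proof}

\section{A counterexample}\label{secex}

This section is not needed for Theorem \ref{main}. It shows that Proposition \ref{PS} becomes false if both $(a)$ and $(b)$ are dropped, even for sequences at a fixed level. The example has infinitely many solutions, so it does not contradict the conclusion of \cite[Theorem 4.1]{CPP}.

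\begin{proposition}
Let $p>N\ge2$ and $c\in\R$. There are $\Omega$, $A$, $f$ satisfying $(H_0)$--$(H_4)$, $(h_0)$--$(h_2)$, $(S)$, {\sl (i)} and $\lambda^\infty\notin\sigma(A_p^\infty)$, such that $\J$ has an unbounded sequence of critical points at level $c$.
\end{proposition}

Let $\Lambda(D)$ be the first Dirichlet eigenvalue of $-\Delta_p$ on a bounded domain $D$. We use the following known facts. First eigenfunctions have no zeros in $D$, and the first eigenvalue of a ball is isolated \cite{An,Li}. Near a smooth component of $\partial D$, a first eigenfunction is $C^{1,\alpha}$ up to the boundary \cite{L} and has nonzero gradient \cite{V}. By Schauder theory and $p>2$, it is then $C^3$ up to that component.

\begin{proof}
{\sl Step 1: two subdomains with the same first eigenvalue $\lambda\notin\sigma(A_p^\infty)$.} Let $e$ be a unit vector, and let $B^\pm$ be the open unit balls centered at $\pm2e$. For $0<h<1$, let $T$ be the segment $[-2e,(1+h)e]$ and put $\lambda=\Lambda(B^+\setminus T)$. Functions in $W_0^{1,p}(B^+\setminus T)$ vanish on $T$, so $\lambda>\Lambda(B^+)$. Also $\lambda\to\Lambda(B^+)$ as $h\to0$.

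Let $B'\Subset B^-$ be the concentric ball with $\Lambda(B')=\lambda$. Fix $h$ so small that $\lambda$ is not an eigenvalue of the unit ball and $\Lambda(B^-\setminus\overline{B'})>\lambda$. The compact set $K=\overline{B'}\cup T$ is star--shaped about $-2e$.

For $\eps>0$, let $\Omega$ be the union of $B^-$, $B^+$ and the open $\eps$-neighborhood of $[-2e,2e]$. Approximating the radial function of $K$ from above, choose a smooth star--shaped domain $D_1$ within distance $\eps$ of $K$, with $K\subset D_1\Subset\Omega$. Then $D_2=\Omega\setminus\overline{D_1}$ is connected.

We claim that $\Lambda(D_j)\to\lambda$ as $\eps\to0$, for $j=1,2$. The upper bounds hold because $B'\subset D_1$, and each compact subset of $B^+\setminus T$ eventually lies in $D_2$. For the lower bounds, take a weak and uniform limit of $L^p$-normalized first eigenfunctions. It is continuous and vanishes outside $B'$ if $j=1$, and outside $(B^-\cup B^+)\setminus K$ if $j=2$. Hence it belongs to $W_0^{1,p}$ of that set, where all Rayleigh quotients are at least $\lambda$.

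Define $A^\infty=\tau_j:=\lambda/\Lambda(D_j)$ on $D_j$, so that $\tau_j\to1$. Suppose that $\lambda\in\sigma(A_p^\infty)$ along a sequence $\eps\to0$. Then a subsequence of normalized eigenfunctions $z_\eps$ converges weakly and uniformly to some nonzero $z\in W_0^{1,p}(B^-\cup B^+)$. Testing with $z_\eps-z$ and using Lemma \ref{mono} in a large ball, we see that the convergence is strong. So $\lambda$ is an eigenvalue of $B^-$ or $B^+$, a contradiction. We fix $\eps$ with $\lambda\notin\sigma(A_p^\infty)$.

\smallskip\noindent{\sl Step 2: matching the fluxes.} Let $w_j>0$ be a first eigenfunction of $D_j$. Choose a positive $\kappa\in C^2(\overline{D_1})$ with
\begin{equation}\label{match}
\tau_1(\kappa|\nabla w_1|)^{p-1}=\tau_2|\nabla w_2|^{p-1}\qquad\hbox{on $\partial D_1$.}
\end{equation}
Given $\eta>0$, take a smooth $\theta:[0,\infty[\,\to[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on some $[s_0,\infty[$, with $|s\theta'|+|s^2\theta''|\le\eta$. A slowly varying function of $\log s$ will do. The function $\psi(x,s)=s\,\kappa(x)^{\theta(s)}$ satisfies $s\psi_s/\psi=1+O(\eta)$ and $s^2\psi_{ss}/\psi=O(\eta)$. Fix $\eta$ so small that
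\[
\psi_s\ge\frac{\psi}{2s},\qquad p(p-1)\,\psi\,|\psi_{ss}|\le\tfrac18\,\psi_s^2.
\]
For large $R$, define $u_R\in W$ by
\[
u_R=\psi(x,Rw_1)\quad\hbox{in $D_1$,}\qquad u_R=-Rw_2\quad\hbox{in $D_2$.}
\]
The layer $L_R=\{x\in D_1:Rw_1\le s_0\}$ lies within $O(1/R)$ of $\partial D_1$. On it, $u_R$ is bounded uniformly in $R$, and
\[
\nabla u_R=R\psi_s\nabla w_1+O(1),\qquad D^2u_R=R^2\psi_{ss}\nabla w_1\otimes\nabla w_1+O(R).
\]
Put $\beta_R=0$ outside $L_R$, and on $L_R$ put
\[
\beta_R:=p\,\frac{\Delta_pu_R+\Lambda(D_1)u_R^{p-1}}{|\nabla u_R|^p}=p(p-1)\frac{\psi_{ss}}{\psi_s^2}+O(1/R).
\]
For large $R$ we thus have $|\beta_R|\le C$ and $|\beta_Ru_R|\le1/4$. By construction,
\begin{equation}\label{exact}
-\divg(A^\infty\Phi(\nabla u_R))+\tfrac1pA^\infty\beta_R|\nabla u_R|^p=\lambda\Phi(u_R)
\end{equation}
in $D_1$ and in $D_2$. On $\partial D_1$ the one--sided gradients are $R\kappa\nabla w_1$ and $-R\nabla w_2$. Both are normal and point into $D_1$, so the fluxes agree by \eqref{match}. Hence \eqref{exact} holds weakly in $\Omega$.

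\smallskip\noindent{\sl Step 3: the coefficient.} Take $R_n=q^n$ for $n\ge1$, and write $u_n,\beta_n$ for $u_{R_n},\beta_{R_n}$. Fix a ball $B\Subset D_2$. For $q$ large, Step 2 applies to every $R_n$, $|u_{n+1}|\ge4|u_n|$ in $\Omega$, and $|u_n|>1$ on $B$.

Choose $\zeta\in C_c^\infty(]1/2,2[)$ with $\zeta(1)=0$, $\zeta'(1)=1$ and $|\zeta|,|\zeta'|\le1$. Let $b$ be smooth, even, positive, nondecreasing on $[0,\infty[$, and equal to $1$ on $[1,\infty[$. Define
\[
A(x,t)=\begin{cases}
\tau_1\Big(1+\sum_n\beta_n(x)\,u_n(x)\,\zeta\big(|t|/u_n(x)\big)\Big)&\hbox{if $x\in D_1$,}\\
\tau_2\,b(t)&\hbox{if $x\in B$,}\\
\tau_2&\hbox{otherwise.}
\end{cases}
\]
For each $x\in D_1$, the terms of the sum have disjoint supports in $t$ and vanish for $|t|\le u_1(x)/2$. So $A$ is smooth in $t$, and on $D_1$
\[
|A-\tau_1|\le\tau_1/4,\qquad|A_t|\le C,\qquad|tA_t|\le\tau_1/2.
\]
Since $u_n$ is uniformly bounded where $\beta_n\ne0$, we have $A=A^\infty$ for $|t|\ge C$. Thus $(H_0)$--$(H_4)$ hold, with $\alpha_1=2/3$.

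Take $m\ge1$ with $\lambda<\lambda^\infty_{m+1}$, and let $l=m+1$. Using the unit sphere of an $l$-dimensional subspace of $C_c^\infty(B)$ in \eqref{eig}, we can choose $b(0)$ so small that $\lambda_l^0<\lambda$.

Finally, $A(x,u_n)=A^\infty$ and $A_t(x,u_n)=A^\infty\beta_n$. By \eqref{exact}, each $u_n$ solves $(P)$ with $f=\lambda\Phi(t)$, and clearly $\|u_n\|\to\infty$.

\smallskip\noindent{\sl Step 4: the level.} Testing \eqref{exact} with $u_n$ shows that its energy is
\[
d_n=-\frac1{p^2}\int_{L_{R_n}}A^\infty\beta_nu_n|\nabla u_n|^p=O(R_n^{p-1}).
\]
Choose $\xi\in C_c^\infty(]1/2,2[)$ with $\xi(1)=1$ and $\xi'(1)=0$, and let $f=\partial F/\partial t$, where
\[
F(x,t)=\frac\lambda p|t|^p+\frac{1_B(x)}{\meas(B)}\sum_n(d_n-c)\,\xi\big(|t|/|u_n(x)|\big).
\]
On $B$, $|u_n|$ is comparable to $R_n$. Hence $f-\lambda\Phi(t)$ is $O(|t|^{p-2})$; it is also odd in $t$, and vanishes for $|t|\le1/2$ and at $t=u_n(x)$. So $(h_0)$--$(h_2)$, $(S)$ and {\sl (i)} hold with $\lambda^0=\lambda^\infty=\lambda$. Each $u_n$ is still a critical point, and now $\J(u_n)=d_n-(d_n-c)=c$.
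\end{proof}

\begin{thebibliography}{99}

\bibitem{AZ} H. Amann and E. Zehnder, Nontrivial solutions for a class of nonresonance problems and applications to nonlinear differential equations, {\sl Ann. Scuola Norm. Sup. Pisa} {\bf 7} (1980), 539--603.

\bibitem{An} A. Anane, Simplicit\'e et isolation de la premi\`ere valeur propre du $p$-laplacien avec poids, {\sl C. R. Acad. Sci. Paris} {\bf 305} (1987), 725--728.

\bibitem{BBF} P. Bartolo, V. Benci and D. Fortunato, Abstract critical point theorems and applications to some nonlinear problems with ``strong'' resonance at infinity, {\sl Nonlinear Anal.} {\bf 7} (1983), 981--1012.

\bibitem{B} V. Benci, On critical point theory for indefinite functionals in the presence of symmetries, {\sl Trans. Amer. Math. Soc.} {\bf 274} (1982), 533--572.

\bibitem{BMP} L. Boccardo, F. Murat and J.-P. Puel, Existence of bounded solutions for nonlinear elliptic unilateral problems, {\sl Ann. Mat. Pura Appl.} {\bf 152} (1988), 183--196.

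\bibitem{CP} A.M. Candela and G. Palmieri, Multiplicity results for some nonlinear elliptic problems with asymptotically $p$-linear terms, {\sl Calc. Var. Partial Differential Equations} {\bf 56} (2017), Art. 72.

\bibitem{CPP} A.M. Candela, G. Palmieri and K. Perera, Multiple solutions for $p$-Laplacian type problems with asymptotically $p$-linear terms via a cohomological index theory, arXiv:1310.0679; {\sl J. Differential Equations} {\bf 259} (2015), 235--263.

\bibitem{Cl} D.C. Clark, A variant of the Lusternik--Schnirelman theory, {\sl Indiana Univ. Math. J.} {\bf 22} (1972), 65--74.

\bibitem{FR} E.R. Fadell and P.H. Rabinowitz, Generalized cohomological index theories for Lie group actions with an application to bifurcation questions for Hamiltonian systems, {\sl Invent. Math.} {\bf 45} (1978), 139--174.

\bibitem{J} L. Jeanjean, On the existence of bounded Palais--Smale sequences and application to a Landesman--Lazer-type problem set on $\R^N$, {\sl Proc. Roy. Soc. Edinburgh Sect. A} {\bf 129} (1999), 787--809.

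\bibitem{JL} L. Jeanjean and S.-S. Lu, Nonlinear scalar field equations with general nonlinearity, arXiv:1807.07350.

\bibitem{L} G.M. Lieberman, Boundary regularity for solutions of degenerate elliptic equations, {\sl Nonlinear Anal.} {\bf 12} (1988), 1203--1219.

\bibitem{Li} P. Lindqvist, On the equation $\divg(|\nabla u|^{p-2}\nabla u)+\lambda|u|^{p-2}u=0$, {\sl Proc. Amer. Math. Soc.} {\bf 109} (1990), 157--164.

\bibitem{PAO} K. Perera, R.P. Agarwal and D. O'Regan, {\sl Morse Theoretic Aspects of $p$-Laplacian Type Operators}, Math. Surveys Monogr. {\bf 161}, Amer. Math. Soc., 2010.

\bibitem{PS} K. Perera and A. Szulkin, $p$-Laplacian problems where the nonlinearity crosses an eigenvalue, {\sl Discrete Contin. Dyn. Syst.} {\bf 13} (2005), 743--753.

\bibitem{St} M. Struwe, The existence of surfaces of constant mean curvature with free boundaries, {\sl Acta Math.} {\bf 160} (1988), 19--64.

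\bibitem{T} N.S. Trudinger, On Harnack type inequalities and their application to quasilinear elliptic equations, {\sl Comm. Pure Appl. Math.} {\bf 20} (1967), 721--747.

\bibitem{V} J.L. V\'azquez, A strong maximum principle for some quasilinear elliptic equations, {\sl Appl. Math. Optim.} {\bf 12} (1984), 191--202.

\bibitem{W} M. Willem, {\sl Minimax Theorems}, Birkh\"auser, Boston, 1996.

\end{thebibliography}

\end{document}
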